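# Long-Range 2n-Body Interactions at the Optimal Rate in Structured Nonlinear Waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bound photon pairs in a waveguide with a staggered Kerr nonlinearity can mediate four-body interactions between remote emitter pairs. We prove that this waveguide mediates $2n$-body interactions for every $n\ge2$, provided that the mean nonlinearity is at least four times the hopping $J$. Two clusters of $n$ emitters, a large distance $D$ apart, exchange all $n$ excitations at once through a virtual $n$-photon bound state. We construct exact eigenstates of the full Hamiltonian, so the error bound holds at all times. At a fixed small leakage $\varepsilon$, the exchange rate is proportional to $\varepsilon/D$, and no Kerr profile gives a better scaling. For the four-body interaction we also find the best constant at weak coupling: the optimal rate at emitter frequency $\omega$ is asymptotically $2J^2\varepsilon/(|\omega|D)$. It is approached by staggering the nonlinearity only outside the two pairs.

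## I. Introduction

Emitters inside a photonic band gap interact coherently through evanescent photons [1–3]. In a linear medium the leading coupling is between two emitters. A Kerr medium offers more, since it binds photons into doublons [4] and larger composites [5,6], and two emitters can radiate a doublon jointly [7].

Wang, Li, Liu, Miranowicz and Nori [8] opened a gap in the doublon band by staggering the nonlinearity. They showed that two emitter pairs tuned near an edge of this gap undergo four-body Rabi oscillations. Xia and Wang [9] later obtained a directional four-body coupling at the middle of a topological doublon gap. Doublon bound states in the continuum have also been proposed for remote coupling and state transfer [10,11]. All these schemes are carried by two photons. To our knowledge, none has a proved error bound or a known optimal rate. Two questions therefore remain: does the mechanism reach beyond four bodies, and how strong can the interaction be at a given distance and fidelity?

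Here we answer both in the model of Ref. [8]. Theorem 1 establishes $2n$-body Rabi oscillations for every $n$, at a rate of order $\varepsilon/D$. Theorem 2 shows that this scaling is optimal and, for $n=2$, that the constant is optimal too.

Several ingredients are borrowed. The model and the bound-state mechanism come from Ref. [8]. A mid-gap working point with compensated emitter shifts appears in Ref. [9], and the narrow-gap picture is the coupled-wave theory of Bragg gratings [12]. The upper bounds start from the position-operator argument used for transport speed limits [13,14]; see also the fiber-loss limit of Ref. [15].

## II. Multiphoton energy bands

In the frame rotating at the cavity frequency, the infinite waveguide is described by

$$
H_w=T-\frac12\sum_xU_x\,a_x^\dagger a_x^\dagger a_xa_x,\qquad T=-J\sum_x(a_x^\dagger a_{x+1}+\mathrm{H.c.}).\tag{1}
$$

In this section $U_x=U$ is uniform. We assume throughout that

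$$
n=2,\ U>2\sqrt2J\qquad\text{or}\qquad n\ge3,\ U\ge4J.\tag{2}
$$

The value $U=4J$ used in Ref. [8] is thus allowed for every $n$.

Call $|x\rangle=(a_x^\dagger)^n|\mathrm{vac}\rangle/\sqrt{n!}$ a *stack*, and let $Q_n$ project onto the $n$-photon states orthogonal to all stacks. On those states $H_w\ge-\frac12U(n-1)(n-2)-2nJ$. For $E$ below this threshold, define

$$
|\tilde x\rangle=|x\rangle-(Q_nH_wQ_n-E)^{-1}T|x\rangle,\qquad
f(K,E)=\sum_x\langle0|(H_w-E)|\tilde x\rangle e^{iKx}.
$$

The band of $n$-photon bound states is given by $f(K,E)=0$. Let $E_0$ be its energy at $K_0=\pi/2$, and put $\omega_0=E_0/n$. From now on $|\tilde x\rangle$ and $f(K)=\sum_xf_xe^{iKx}$ are evaluated at $E_0$.

The Bloch wave $\Phi_K=\sum_xe^{iKx}|\tilde x\rangle$ determines the constants

$$
Z=\langle\tilde0|\Phi_{K_0}\rangle=-\partial_Ef\ge1,\qquad v=\frac{f'(K_0)}Z,\qquad \kappa=\frac{\langle\tilde0|W|\Phi_{K_0}\rangle}Z,
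$$

where $W=\frac12\sum_x(-1)^xa_x^\dagger a_x^\dagger a_xa_x$. Here $Z$ is the squared norm per site and $v$ is the group velocity. A small staggering $(-1)^xU_m$ opens a gap of half-width $\kappa U_m$ to first order.

The amplitude for emitting $n$ photons from site $0$ involves

$$
\gamma_x=(-1)^{n-1}n!\,\langle\tilde x|a_0^\dagger R_{n-1}a_0^\dagger\cdots R_1a_0^\dagger|\mathrm{vac}\rangle,\qquad \gamma=\sum_x\gamma_x\cos K_0x,\tag{3}
$$

where $R_m=(H_w-m\omega_0)^{-1}$ acts on $m$ photons. The coefficients $f_x$ and $\gamma_x$ are real, even and exponentially decaying.

**Lemma 1.** *Under condition (2), $E_0$ exists and:*

*(a) $\omega_0<-2J-\frac12(n-2)U$;*

*(b) the only zeros of $f$ in $[-\pi,\pi]$ are $\pm K_0$, and $v>0$;*

*(c) $\kappa>0$ and $\gamma\ne0$.*

The proof is in Appendix A. Since $H_w\ge-2mJ-\frac12Um(m-1)$ on $m$ photons, part (a) shows that emitters at frequency $\omega_0$ cannot radiate fewer than $n$ photons.

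For doublons one has the familiar expression $f(K,E)=\sqrt{E^2-16J^2\cos^2(K/2)}-U$, and hence

$$
E_0=-\sqrt{U^2+8J^2},\qquad Z=\frac1\kappa=\frac{|E_0|}U,\qquad v=\frac{2J^2}{|\omega_0|}\qquad(n=2).\tag{4}
$$

## III. Dynamics and bound states

### A. Rabi doublets

Cluster $A$ consists of $n$ two-level emitters coupled at site $0$. Cluster $B$ consists of $n$ more at site $D$. The Hamiltonian is

$$
H=H_w+\omega\sum_{i=1}^{2n}\sigma_i^+\sigma_i^-+V,\qquad
V=g\sum_{i=1}^n(\sigma_i^+a_0+\sigma_{n+i}^+a_D+\mathrm{H.c.}).\tag{5}
$$

We work in the $n$-excitation sector, where $H$ is bounded. Let $|A\rangle$ and $|B\rangle$ be the states in which the named cluster holds all the excitations, and set $|\pm\rangle=(|A\rangle\pm|B\rangle)/\sqrt2$.

A *Rabi doublet* is a pair of normalized eigenvectors of $H$, with energies $E_+\ne E_-$, of the form

$$
\psi_\pm=\sqrt{1-\varepsilon_\pm}\,|\pm\rangle+\phi_\pm,\qquad\phi_\pm\perp|A\rangle,|B\rangle .
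$$

Its *rate* is $\Omega=|E_+-E_-|/2$ and its *leakage* is $\varepsilon=(\varepsilon_++\varepsilon_-)/2$.

The components of $|A\rangle$ and $|B\rangle$ orthogonal to the doublet each have squared norm $\varepsilon$. Expanding in $\psi_\pm$ therefore gives, for every $t$,

$$
\Big||\langle B|e^{-iHt}|A\rangle|-|\sin\Omega t|\Big|\le2\varepsilon,\qquad
\Big||\langle A|e^{-iHt}|A\rangle|-|\cos\Omega t|\Big|\le2\varepsilon.\tag{6}
$$

Up to this error, the populations follow the $2n$-body Hamiltonian

$$
H_{\rm eff}=\Omega\,(\sigma_1^-\cdots\sigma_n^-\sigma_{n+1}^+\cdots\sigma_{2n}^++\mathrm{H.c.}).
$$

In particular, the swap at $t=\pi/(2\Omega)$ has fidelity at least $1-4\varepsilon$.

### B. Multiphoton bound state

Let $D$ be even. We scale the staggering with the distance:

$$
U_x=U+(-1)^x\frac{v}{\kappa D}\,\mu(x/D),\qquad
\mu(s)=\begin{cases}\mu_0,&0\le s\le1,\\ M,&\text{otherwise},\end{cases}\tag{7}
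$$

with $\mu_0\ge0$ and $M>0$. The choice $\mu_0=M=1$ is the waveguide of Ref. [8] with $U_m=v/(\kappa D)$. The choice $\mu_0=0$ encloses the clusters between two Bragg mirrors. These reflect $n$-photon bound states and are invisible to single photons.

When cluster $A$ is tuned to the middle of the gap, it binds a cloud whose amplitude on distant stacks is, to leading order,

$$
\frac{g^n\gamma}{Zv}\exp\Big(-\Big|\int_0^{x/D}\mu\,ds\Big|\Big)\big(\cos K_0x+\sin K_0|x|\big).
$$

The weight of this cloud is $\lambda\mathcal N$, where

$$
\lambda=\frac{\gamma^2g^{2n}D}{Zv^2},\qquad
\mathcal N=\frac{1+e^{-2\mu_0}}{2M}+\int_0^1e^{-2\mu_0s}\,ds.\tag{8}
$$

At fixed $\lambda$ the coupling falls only as $g\propto D^{-1/(2n)}$. Single-photon shifts, of order $g^2$, are then much larger than the gap. The proof must therefore keep them to all orders, which is done in Appendix B.

## IV. 2n-body interactions

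In error terms we set $J=1$. In Theorem 1 and its proof, the implied constants and the decay rate $a>0$ depend only on $n$, $U$, $\mu_0$ and $M$.

**Theorem 1.** *Assume (2) and (7). There are $\lambda_0>0$ and $D_0$ with the following property. For every even $D\ge D_0$ and every $g>0$ with $1/D\le\lambda\le\lambda_0$, there is a frequency $\omega=\omega_0+O(g^2)$ such that:*

*(i) $H$ has a Rabi doublet with*

$$
\Omega=\frac{v\lambda}De^{-\mu_0}\,[1+O(\lambda+g)],\qquad
\varepsilon=\lambda\mathcal N\,[1+O(\lambda+g)]+O(g^2).\tag{9}
$$

*(ii) For $0<j<n$, consider the subspace with no photons, $j$ excitations in $A$ and $n-j$ in $B$. A normalized state starting in it stays within a distance $O(g+|t|e^{-aD})$ of it.*

Part (ii) shows that the long-range coupling is a true $2n$-body process in this sector. Excitations cross only if all $n$ of them can cross together.

Letting $D\to\infty$ and then $\lambda\to0$ in Eq. (9) gives

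$$
\frac{\Omega D}{\varepsilon}\longrightarrow
\begin{cases}v/e,&\text{uniform staggering }(\mu_0=M=1),\\[2pt] vM/(M+1),&\text{Bragg mirrors }(\mu_0=0).\end{cases}\tag{10}
$$

For comparison, the band-edge result of Ref. [8] is $\Omega\simeq|\mathcal G|^2(\alpha\delta)^{-1/2}e^{-D\sqrt{\delta/\alpha}}$, with pair coupling $\mathcal G$, detuning $\delta$ and band curvature $\alpha$. In that approximation the doublon weight is $\varepsilon\simeq|\mathcal G|^2/(2\alpha^{1/2}\delta^{3/2})$. Optimizing $\delta$ in a fixed waveguide gives at best $\Omega/\varepsilon\simeq8\alpha/(e^2D^2)$. Narrowing the gap and working at its center gains one power of $D$, and the mirrors gain a further factor of up to $e$.

The next theorem limits any further gain.

**Theorem 2.** *Let $U_x$ be any bounded real profile.*

*(i) For all $n$, $g$ and $\omega$, every Rabi doublet satisfies*

$$
(1-2\varepsilon)\,\Omega D\le2J\varepsilon.\tag{11}
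$$

*(ii) Let $n=2$ and let $\omega$ lie in a compact subset of $(-\infty,-2J)$. For small enough $g$, every Rabi doublet with $\varepsilon\le1/4$ satisfies*

$$
(1-2\varepsilon-D^{-1/2})\,\Omega D\le\frac{2J^2}{|\omega|}\,\varepsilon+O\big((g+D^{-1/2})\,\varepsilon+g^2\big),\tag{12}
$$

*with constants independent of the profile.*

The proof is in Appendix C. By Eqs. (10) and (11), the best rate is of order $\varepsilon/D$ for each $n$.

For $n=2$ the constants also match. Given any $\omega_0<-2J$, the choice $U=2\sqrt{\omega_0^2-2J^2}$ obeys (2), and Eq. (4) gives $v=2J^2/|\omega_0|$. Take the limits $D\to\infty$ with $g\to0$, then $\varepsilon\to0$, then $M\to\infty$. The mirror design then attains the bound (12). The optimal four-body rate at weak coupling, over all Kerr profiles, is therefore asymptotically

$$
\boxed{\;\Omega_{\rm opt}\simeq\frac{2J^2}{|\omega|}\,\frac{\varepsilon}{D}\;}
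$$

At $U=4J$ the coefficient is $\sqrt{2/3}\,J$.

## V. Conclusion

We have shown that a staggered Kerr waveguide mediates remote $2n$-body interactions for every $n$, with an error bound that holds at all times. Their dependence on distance and leakage is optimal. For four bodies, a cavity made from the nonlinearity alone also reaches the optimal constant.

The results concern the lossless model with identical clusters, each attached to one site. They hold for large $D$, and we have not evaluated the constants in the error terms. The prefactor $v$ falls quickly with $n$ at fixed $U/J$, because large stacks are heavy [5,6]. Two natural next problems are the optimal constant for $n\ge3$ and the sectors with more than $n$ excitations, where two bound clouds can collide.

## Appendix A: Properties of the modes $K=\pm\pi/2$

Set $J=1$. For $n=2$, parts (a) and (b) of Lemma 1 follow from the explicit form of $f$. Sections 1 and 2 treat $n\ge3$, and Section 3 treats all $n$.

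### 1. Energy

Write

$$
f(K,E)=-\tfrac12Un(n-1)-E-\sum_xt_xe^{iKx},\qquad t_x=\langle0|T(Q_nH_wQ_n-E)^{-1}T|x\rangle .
$$

Since $U(n-1)>2n$, the energy $-\frac12Un(n-1)$ lies below the threshold of $Q_nH_wQ_n$. At this energy $f<0$, because the resolvent is positive. Also $f$ decreases with $E$ and tends to $+\infty$ as $E\to-\infty$. So $E_0$ exists, and

$$
\eta:=-E_0-\tfrac12Un(n-1)>0 .
$$

Thus $\omega_0<-\frac12(n-1)U$, which implies (a) because $U\ge4$.

### 2. Group velocity

Label the photons by their positions $\mathbf y\in\mathbb Z^n$, so that the stacks form the diagonal. Let $b(\mathbf y)$ count the pairs $i<j$ with $y_i\ne y_j$. Off the diagonal, $b\ge n-1$ and $\Delta(\mathbf y):=\eta+Ub(\mathbf y)>2n$.

The expansion of the resolvent in the hopping therefore converges. It expresses $t_x$ as a sum over nearest-neighbor paths from $\mathbf 0$ to $(x,\dots,x)$ whose interior avoids the diagonal. Each path has weight $\prod1/\Delta(\mathbf y)$, taken over its interior points.

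Suppose that $h>0$ obeys $\sum_{\mathbf y'\sim\mathbf y}h(\mathbf y')\le\Delta(\mathbf y)h(\mathbf y)$ off the diagonal. Iterating this inequality gives

$$
\sum_xt_x\,h(x,\dots,x)\le\sum_{\mathbf y\sim\mathbf 0}h(\mathbf y).\tag{A1}
$$

*First choice of $h$.* Take $h=1$ on the diagonal and $h=1/(2n-3)$ elsewhere. This is admissible because $\Delta\ge4(n-1)$ and an off-diagonal point has at most one diagonal neighbor. Since $f(K_0)=0$,

$$
\eta\le\sum_xt_x\le\frac{2n}{2n-3}\le2 .
$$

*Second choice of $h$.* Sort the positions as $y_{(1)}\ge\dots\ge y_{(n)}$ and take

$$
h=\prod_i\ell_i^{\,y_{(i)}},\qquad\ell_1=1,\qquad\ell_i=\beta(i-1)\ \ (i\ge2),\qquad\beta=U-\tfrac32\ge\tfrac52 .
$$

If a photon has $m$ photons strictly to its right, its hop to the right multiplies $h$ by $\ell_{m+1}$. These factors sum to $\beta b+k$, where $k$ is the occupation of the rightmost occupied site. A hop to the left multiplies $h$ by $1/\ell_{m'}$, where $m'$ counts the photons at or to the right of the starting site.

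We must check that $k$ plus the left-hop factors is at most $\frac32b$.

- If $k=1$, this sum is at most $2+\frac25(n-1)\le\frac32(n-1)\le\frac32b$.
- If $2\le k\le n-1$, it is at most $k+\frac45+\frac15(n-k)\le\frac32k(n-k)\le\frac32b$.

So $h$ is admissible. With $\Lambda=\beta^{n-1}(n-1)!$, Eq. (A1) gives $\sum_xt_x\Lambda^x\le n+n/\ell_n$.

Paths of two steps give $t_0\ge2n/[\eta+U(n-1)]\ge n/\ell_n$, since $(U-3)(n-1)\ge2\ge\eta$. Hence

$$
\sum_{x\ge1}t_x\Lambda^x\le n .
$$

The $n!$ shortest paths to $(1,\dots,1)$ give

$$
t_1\ge n!\prod_{j=1}^{n-1}\frac1{\eta+Uj(n-j)}\ge\frac{n}{(U+1)^{n-1}(n-1)!}.
$$

Because $\beta/(U+1)\ge\frac12$, we get $t_1\Lambda\ge2^{1-n}n$, and so

$$
t_1\Lambda(\Lambda+4)\ge n\big[(5/4)^{n-1}(n-1)!+2^{3-n}\big]>4n .
$$

The bracket equals $33/8$ at $n=3$ and exceeds $11$ for $n\ge4$. As $x^2\Lambda^{-x}$ decreases for $x\ge2$, it follows that

$$
\sum_{x\ge2}x^2t_x\le4\Lambda^{-2}(n-t_1\Lambda)<t_1 .
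$$

For $0<K<\pi$, the inequality $|\sin Kx|\le x\sin K$ now gives

$$
f'(K)=2\sum_{x\ge1}xt_x\sin Kx\ge2\sin K\Big(t_1-\sum_{x\ge2}x^2t_x\Big)>0 .
$$

This proves (b).

### 3. Gap and coupling constants

In momentum space, $\delta_{y_iy_j}$ is the operator $P_{ij}$ that averages over $k_i,k_j$ at fixed $k_i+k_j$. It preserves positivity. Let $\varphi(\mathbf k)$ be the wavefunction of $\Phi_{K_0}$ on the set $\sum_ik_i=K_0$. Its mean is $1$, and

$$
\Big(-2\sum_i\cos k_i-E_0\Big)\varphi=U\sum_{i<j}P_{ij}\varphi .
$$

The multiplier on the left is positive and bounded.

At this total momentum, $H_w-E_0$ has a positive $Q_n$ block and Schur complement $f(K_0)=0$. It is therefore nonnegative, with a one-dimensional kernel. Replacing $\varphi$ by $|\varphi|$ cannot raise the energy, so $\varphi\ge0$. The equation then gives $\varphi\ge cP_{ij}\varphi$ for some $c>0$ and every pair. Iterating,

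$$
\varphi\ge c^{n-1}P_{12}P_{23}\cdots P_{n-1,n}\varphi=c^{n-1},
$$

because this product projects onto the stacks, that is, onto constant functions. The same holds at $-K_0$.

The number $Z\kappa$ is the matrix element per site of $W=\sum_{i<j}(-1)^{y_i}\delta_{y_iy_j}$ between $\Phi_{K_0}$ and $\Phi_{-K_0}$. Each term of $W$ is an average followed by a momentum shift by $\pi$. Hence $\kappa>0$.

For $m<n$, both $T-m\omega_0$ and $H_w-m\omega_0$ are positive definite. The expansion of $R_m$ in the attractive interaction therefore converges, and all its terms preserve positivity in momentum space. The operator $a_0^\dagger$ adds a photon with a constant momentum wavefunction. So the vector $a_0^\dagger R_{n-1}\cdots R_1a_0^\dagger|\mathrm{vac}\rangle$ has a strictly positive momentum wavefunction, which is continuous by exponential localization. Its overlap with $\varphi$ is positive, and $\gamma\ne0$. ∎

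## Appendix B: Emitter clusters inside the band gap

We prove Theorem 1. The hypothesis on $\lambda$ implies that $g\to0$ as $D\to\infty$, and that $D^{-1/2}=O(g)$. Write

$$
E=E_0+zv/D,\qquad|z|\le C_0\lambda,
$$

where $C_0$ is fixed in Section 3. The rate $a$ may decrease from line to line.

### 1. Reduced equations

In Sections 1–3 we restrict to states that are symmetric within each cluster. We retain $|A\rangle$, $|B\rangle$, the stacks $|x\rangle$, and the photon-free *split states* $|s_j\rangle$, which have $j$ excitations in $A$ with $0<j<n$. Let $Q$ project onto all other states.

By Lemma 1(a), $QHQ-E$ is bounded below by a positive constant when $D$ is large and $\omega=\omega_0+O(g^2)$. Let $R$ be its inverse on the range of $Q$. For retained states $p,p'$, define the exact Feshbach reduction [16]

$$
\hat p=p-RQHp,\qquad F(p,p')=\langle p|(H-E)|\hat p'\rangle .
$$

The matrix $F$ is real and symmetric, and $(H-E)\hat p'=\sum_pF(p,p')\,p$. Any summable solution of $Fc=0$ thus gives an eigenvector $\sum_pc_p\hat p$ of $H$.

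*Locality.* Let $\rho_y$ be the sum of the distances of all $n$ excitations from site $y$, counting an excited emitter at its coupling site. Hopping changes $\rho_y$ by one, and $V$ leaves it unchanged. Conjugation by $e^{a\rho_y}$ therefore changes $H$ by $O(a)$ in norm. For small $a$, a Neumann series shows that $R$ is bounded in the norm $\|e^{a\rho_y}\cdot\|$, uniformly in $y$ and $D$. This is the Combes–Thomas argument [17].

Hence $\hat x$, $\hat A$ and $\hat B$ are bounded in the weighted norms centered at $x$, $0$ and $D$. Since $\rho_x+\rho_y\ge|x-y|$, matrix elements between such vectors decay exponentially with the distance between their centers. All expansions below are taken in these norms.

*Tuning.* Put $\Sigma_0=(\omega_0^2-4)^{-1/2}$. Expanding to second order in $V$ gives

$$
\begin{aligned}
F(A,A)&=n\omega-E-n\Sigma_0g^2+O(g^3),\\
F(s_j,s_k)&=\delta_{jk}\big[n\omega-E-(n+2j(n-j))\Sigma_0g^2\big]+O(g^3).
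\end{aligned}
$$

By continuity, some $\omega$ with $|\omega-\omega_0|\le2\Sigma_0g^2$ makes $F(A,A)$ vanish exactly at $E=E_0$. We fix this $\omega$. Because $\partial_EF(A,A)=-\|\hat A\|^2$,

$$
F(A,A)=-(zv/D)\,[1+O(g^2)].\tag{B1}
$$

Since $E-E_0=O(g^{2n})$, the split block equals $-2j(n-j)\Sigma_0g^2\delta_{jk}+O(g^3)$. Its inverse is $O(g^{-2})$. On a split state, $\rho_x\ge|x|+|D-x|$ for every $x$, so the couplings of this block to the other retained states sum to $O(e^{-aD})$. The element $F(A,B)$ is equally small. Eliminating the split states exactly thus changes the remaining entries of $F$ by a total of $O(e^{-aD})$. This is absorbed in the errors below.

*Emission.* Reaching a stack from $|A\rangle$ requires at least $n$ factors of $V$. The collective-spin matrix elements multiply to $\prod_{j=1}^n\sqrt{j(n-j+1)}=n!$. In the leading term, replacing $E,\omega,U_x$ by $E_0,\omega_0,U$ costs a factor $O(g^2+1/D)$. By Eq. (3),

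$$
F(x,A)=g^n\gamma_x+O(g^{n+1}e^{-a|x|}),\qquad F(x,B)=F(D-x,A).\tag{B2}
$$

*Propagation.* Let $\delta H$ be the difference between $H-E$ and its value at $g=0$, $U_x=U$, $\omega=\omega_0$, $E=E_0$. The definitions give the exact identities

$$
F(x,y)-f_{x-y}=\langle\tilde x|\delta H|\hat y\rangle,\qquad\hat y-\tilde y=-RQ\,\delta H\,\tilde y .
$$

Let $d(y)$ be the distance from $y$ to $\{0,D\}$. The operator $V$ acts on $\tilde y$ only when a photon sits at $0$ or $D$. Thus $\delta H\tilde y$ has weighted norm $O(D^{-1}+ge^{-ad(y)})$. Also, $\mu$ is constant away from $0$ and $D$. With $w(x,y)=\langle\tilde x|W|\tilde y\rangle$, we obtain

$$
F(x,y)=f_{x-y}-\frac{v\,\mu(x/D)}{\kappa D}\,w(x,y)+O\Big(\Big[\frac{|z|}D+\frac1{D^2}+ge^{-ad(y)}\Big]e^{-a|x-y|}\Big).\tag{B3}
$$

The same estimate gives

$$
\langle\hat x|\hat y\rangle=\langle\tilde x|\tilde y\rangle+O(ge^{-a|x-y|}).\tag{B4}
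$$

### 2. Green function

Define

$$
\theta_y(x)=\exp\Big(-\Big|\int_{y/D}^{x/D}\mu\,ds\Big|\Big),\qquad q_y(x)=\cos K_0(x+y)+\sin K_0|x-y|,
$$

$$
G(x,y)=-\frac{\theta_y(x)\,q_y(x)}{Zv}+r_{x-y},\qquad\sum_xr_xe^{iKx}=\frac1{f(K)}+\frac1{Zv\cos K}.
$$

By Lemma 1(b), the poles in the last expression cancel. It is analytic near the real axis, so $r_x$ decays exponentially. As an operator on $\ell^1(\mathbb Z)$, $G$ therefore satisfies

$$
\|G\|_{1\to\infty}=O(1),\qquad\|G\|_{1\to2}=O(\sqrt D),\qquad\|G\|_{1\to1}=O(D).\tag{B5}
$$

We claim that the stack block of $F$ obeys

$$
FG=1+\mathcal E,\qquad\|\mathcal E\|_{1\to1}=O(g+|z|).\tag{B6}
$$

Convolution with $f$ annihilates $\cos K_0(x+y)$. It maps $\sin K_0|x|$ to the sequence with Fourier transform $f(K)/\cos K$. So if $\theta_y$ is replaced by $1$, convolving $G(\cdot,y)$ with $f$ gives exactly $\delta_{xy}$.

It remains to account for the variation of $\theta_y$. Let $u_\pm(x)=\cos K_0x\pm\sin K_0x$. For $\pm(x-y)>0$, we have $q_y(x)=u_\mp(y)u_\pm(x)$ and $\theta_y'=\mp\mu\theta_y/D$. The definitions of $v$ and $\kappa$ give

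$$
\sum_{x'}f_{x-x'}(x'-x)\,u_\pm(x')=\mp Zv\,u_\mp(x),\qquad\sum_{x'}w(x,x')\,u_\pm(x')=Z\kappa\,u_\mp(x).
$$

Expand $\theta_y(x')$ about $x$. In the action on $\theta_yu_\pm$, the first-order term from $f$ is $Zv\mu\theta_yu_\mp/D$. The staggering term of (B3) cancels it.

The first two terms of (B3) therefore map $G(\cdot,y)$ to

$$
\delta_{xy}+O\big(D^{-2}\theta_y(x)+D^{-1}e^{-a\,\mathrm{dist}(x,\{0,D,y\})}\big).
$$

This error has $\ell^1$ norm $O(1/D)$, uniformly in $y$. By (B5), the last term of (B3) contributes $O(|z|+1/D+g)$. This proves (B6).

### 3. Rate and leakage

Give $|\pm\rangle$ unit amplitude, and put

$$
b_\pm(x)=\frac{F(x,A)\pm F(x,B)}{\sqrt2},\qquad c_\pm=-G(1+\mathcal E)^{-1}b_\pm .
$$

By (B6), $c_\pm\in\ell^1$ solves the equations on the stacks. Since $D$ is even, $F$ and $G$ are invariant under the reflection $x\mapsto D-x$, $A\leftrightarrow B$. So $c_\pm$ has parity $\pm$, and the two remaining equations reduce to

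$$
F(A,A)+\sum_xb_\pm(x)c_\pm(x)=O(e^{-aD}).
$$

Here the right side stands for the exponentially small terms found in Section 1.

The sum $\sum_{x,y}\gamma_xG(x,y)\gamma_y$ is bounded and independent of $z$. Because $\gamma_x$ is even and $\sin K_0D=0$,

$$
\sum_{x,y}\gamma_xG(x,y)\gamma_{D-y}=-(-1)^{D/2}\frac{\gamma^2e^{-\mu_0}}{Zv}+O(1/D).
$$

Using (B1), (B2), (B5) and (B6), the eigenvalue equation becomes

$$
z=\lambda\big[\zeta\pm(-1)^{D/2}e^{-\mu_0}+O(g+|z|)\big].
$$

The bounded number $\zeta$ is the same for both signs, and the right side is real and continuous in $z$. Choose $C_0=\sup|\zeta|+2$. For small $\lambda_0$ and large $D_0$, the intermediate value theorem gives a root $z_\pm$ for each sign. Then $\Omega=v|z_+-z_-|/(2D)$ has the value stated in Eq. (9).

For the leakage, note that

$$
\sum_yG(x,y)\gamma_y=-\frac{\gamma}{Zv}\theta_0(x)q_0(x)+O\big(e^{-a|x|}+\theta_0(x)/D\big).
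$$

Here $|q_0(x)|=1$ and $\sum_x\theta_0(x)^2=D\mathcal N+O(1)$. By (B2), (B5) and (B6),

$$
c_\pm(x)=\frac{g^n\gamma}{\sqrt2\,Zv}\big[(\theta_0q_0)(x)\pm(\theta_0q_0)(D-x)\big],
$$

up to an $\ell^2$ error $O(\sqrt\lambda\,(g+\lambda))$.

The kernel $\langle\tilde x|\tilde y\rangle$ multiplies $e^{\pm iK_0x}$ by $Z$. It therefore acts as $Z$ on the displayed function, up to an $\ell^2$ error $O(g^n)=O(g\sqrt\lambda)$. The cross terms between the two clouds cancel in the average over parities. With (B4), this gives

$$
\frac12\sum_\pm\Big\|\sum_xc_\pm(x)\,\hat x\Big\|^2=\lambda\mathcal N\,[1+O(g+\lambda)].
$$

The vectors $\hat A-A$ and $\hat B-B$ have squared norm $O(g^2)$. Their overlap with the cloud is $O(g\|c_\pm\|_\infty)=O(g^{n+1})$, by locality. The split-state amplitudes are exponentially small. Normalizing the two eigenvectors completes the proof of (i).

### 4. Partly excited clusters

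Attach only cluster $A$, and consider $j<n$ excitations, without any symmetry restriction. By Lemma 1(a), all states containing photons lie a fixed distance above $j\omega$. Gapped perturbation theory gives $\binom nj$ eigenvectors within $O(g)$ of an orthonormal basis of the photon-free states. By the locality argument, they are exponentially localized at site $0$. The same holds for cluster $B$ with $n-j$ excitations.

Form the bosonic product of one eigenvector from each cluster. It solves the eigenvalue equation of $H$, except for terms in which a photon reaches the other cluster or photons from the two factors meet. These terms have norm $O(e^{-aD})$.

An initial state in (ii) lies within $O(g)$ of a bounded combination of these finitely many products. Duhamel's formula shows that each product only acquires a phase, up to an error $O(|t|e^{-aD})$. This proves (ii). ∎

## Appendix C: Upper bounds on the exchange rate

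Let $\bar x$ be the mean position of the $n$ excitations, counting excited emitters at their coupling sites. Let $X=\chi(\bar x)$, where $\chi$ is bounded, $|\chi'|\le1$, and $\chi(s)=s-D/2$ on $[0,D]$.

Only the hopping fails to commute with $X$. Each hop moves $\bar x$ by $1/n$. The matrix $-T$ has nonnegative entries in the Fock basis and norm at most $2nJ$. Hence $\|[H,X]\|\le2J$. The commutator also annihilates $|A\rangle$ and $|B\rangle$, so

$$
2\Omega\,|\langle\psi_+|X|\psi_-\rangle|=|\langle\phi_+|[T,X]|\phi_-\rangle|.\tag{C1}
$$

### 1. Arbitrary $n$

We may assume $\varepsilon\le1/2$. Take $\chi$ constant on each side of $[0,D]$, so that $\|X\|\le D/2$. Since $X|\pm\rangle=-\frac D2|\mp\rangle$,

$$
|\langle\psi_+|X|\psi_-\rangle|\ge\frac D2\Big[\sqrt{(1-\varepsilon_+)(1-\varepsilon_-)}-\sqrt{\varepsilon_+\varepsilon_-}\Big]\ge\frac D2(1-2\varepsilon).
$$

For the last step, the product of the bracket with the corresponding sum is $1-2\varepsilon$, and that sum is at most $1$. The right side of (C1) is at most $2J\sqrt{\varepsilon_+\varepsilon_-}\le2J\varepsilon$. This proves Eq. (11).

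### 2. Doublons

Now take $\chi'=\tau^2$, where $\tau=1$ on $[0,D]$ and falls linearly to zero over a length $\sqrt D$ on each side. Then $\|X\|\le(D+\sqrt D)/2$, and

$$
|\langle\psi_+|X|\psi_-\rangle|\ge\frac D2\,(1-2\varepsilon-D^{-1/2}).\tag{C2}
$$

Projecting the eigenvalue equation onto $|\pm\rangle$ gives $E_\pm=2\omega+O(g)$. Projecting it onto one-photon states shows that the one-photon part of $\psi_\pm$ has norm $O(g)$, because $\omega<-2J$. That part contributes $O(g^2)$ to (C1).

For any profile, the Kerr term maps the two-photon part $\psi_\pm^{(2)}$ into the closed span $\mathcal S_0$ of the stacks. Thus $(T-2\omega)\psi_\pm^{(2)}$ lies within $O(g\sqrt\varepsilon+g^2)$ of $\mathcal S_0$.

Multiplication by $\tau(\bar x)$ preserves $\mathcal S_0$ and commutes with $T$ up to $O(D^{-1/2})$. Also, $T-2\omega$ has a bounded inverse. So $\tau\psi_\pm^{(2)}$ lies within

$$
O\big((g+D^{-1/2})\sqrt\varepsilon+g^2\big)
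$$

of the subspace $\mathcal S=(T-2\omega)^{-1}\mathcal S_0$, which does not depend on the profile.

On two photons, $i[T,X]=\tau\hat v\tau+O(D^{-1/2})$, where $\hat v=i[T,\bar x]$. At total momentum $K$ and relative momentum $k$, this operator equals $2J\sin(K/2)\cos k$. At each $K$, the subspace $\mathcal S$ is spanned by the single function

$$
\frac1{2|\omega|-4J\cos(K/2)\cos k}.
$$

For $s>|s'|$, the mean of $\cos k$ with weight $(s-s'\cos k)^{-2}$ is $s'/s$. The compression of $\hat v$ to $\mathcal S$ is therefore multiplication by

$$
2J\sin(K/2)\,\frac{4J\cos(K/2)}{2|\omega|}=\frac{2J^2}{|\omega|}\sin K .
$$

Its norm is $2J^2/|\omega|$. The right side of (C1) is consequently at most

$$
\frac{2J^2}{|\omega|}\,\varepsilon+O\big((g+D^{-1/2})\,\varepsilon+g^2\big).
$$

Together with (C2), this proves Eq. (12). ∎
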